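\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Pool}{\mathrm{Pool}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\best}{\mathit{best}}
\SetKwInput{KwParameters}{Parameters}
\SetKwProg{Proc}{procedure}{:}{}

\title{Optimal Approximation of Submodular Maximization\\ over Several Matroids in FPT Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best approximation ratio achievable in FPT time for maximizing a nonnegative submodular function over the intersection of $p$ matroids. The function and the matroids are given by oracles, and the parameters are $p$ and the size $K$ of the solution. For one matroid the threshold is known to be $1-\frac1e$. For two or more matroids the best known ratio was $\frac12-\epsilon$, even for monotone functions. We give a deterministic FPT algorithm with ratio $1-\frac1e$ for every $p$, which matches the classic query lower bound. The function need not be monotone, the matroids may form an arbitrary $p$-matchoid, and any constant number of budget constraints may be added. With one budget, ratio $1-\frac1e-\epsilon$ takes a number of queries linear in the size of the ground set. We also obtain ratio $1-\frac1e-\epsilon$ for independent sets of size exactly $K$, and thus for common bases. Our results extend to parity constraints in linear matroids. In contrast, we show that for parity constraints in general matroids no constant ratio is achievable in FPT time.
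\end{abstract}

\section{Introduction}

We consider the parameterized approximability of submodular maximization under several matroid constraints. In this problem we have a set $N$ of $n$ elements, a nonnegative submodular function $f$ on its subsets, $p$ matroids over $N$, and an integer $K$. We seek a set of at most $K$ elements that is independent in all the matroids and has the largest value of $f$. Special cases include MaxCover and weighted $p$-dimensional matching.

In polynomial time the achievable ratio decays like $1/p$~\cite{FNW,LST}. Much more is possible in FPT time, that is, in time $g(K,p)\poly(n)$. For linear functions, Huang and Ward~\cite{HW} solve the problem exactly. For submodular functions no ratio above $1-\frac1e$ is possible~\cite{NW}. Nematollahi, Vladu, and Zhao~\cite{NVZ} reach $1-\frac1e-\epsilon$ for a single matroid. For several matroids, the best ratio that we are aware of is $\frac12-\epsilon$, due to Feldman, Norouzi-Fard, Svensson, and Zenklusen~\cite{FNSZ}. To the best of our knowledge, the gap between $\frac12$ and $1-\frac1e$ was open already for two matroids and a monotone function. We close it for all $p$ and all nonnegative submodular functions.

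Our starting point is the approximation scheme of Skowron and Faliszewski~\cite{SF} for MaxCover with bounded frequencies. They keep a small pool of the largest sets and search it exhaustively. In the analysis they replace the sets of an optimal solution, one at a time, with sets from the pool. Each point lies in only a small fraction of the pool, so an average member of the pool hardly conflicts with the rest of the solution.

We apply this argument to the constraints instead of the objective. In a matroid, an element conflicts with a solution when it lies in the span of that solution, so the role of the points is played by flats. The input gives no bound on how many candidates a flat contains. However, such a bound can be enforced while the pool is built. This gives substitutes that fit almost all members of a large family of solutions at once, which is what a fractional greedy algorithm needs.

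Our results are as follows. In Section~\ref{sec:lower} we recall why $1-\frac1e$ cannot be exceeded, and we show that no constant ratio is possible for general matroid $p$-parity. The main algorithm is in Section~\ref{sec:main}. For a $p$-matchoid and one budget constraint, it achieves ratio $1-\frac1e-\epsilon$ with
\[
(2pK/\epsilon)^{O(pK^2(p+1/\epsilon))}\cdot n
\]
oracle queries. It works for all independence systems of bounded \emph{dimension}, a notion that also covers linear matroid $p$-parity and independent sets in biclique-free graphs. In Section~\ref{sec:variants} we treat solutions of size exactly $K$, and then we obtain ratio $1-\frac1e$, with no $\epsilon$, under any constant number of budgets.

\subsection{Motivation}

Committee elections, which also motivated~\cite{SF}, give natural instances with small $K$. The Chamberlin--Courant score of a committee is a submodular function of its members, and a committee often has to meet several requirements together. Upper quotas on regions and their subregions define a laminar matroid. The requirement that the members can be assigned to distinct posts for which they qualify defines a transversal matroid. Salaries give a budget, and pairs of candidates who cannot serve together give a conflict graph. Our results show that, for small committees and sparse conflict graphs, all these requirements can be imposed with the same approximation guarantee as if there were none.

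\section{Preliminaries}\label{sec:prelims}

We assume familiarity with matroids and with basic parameterized complexity. We write $[n]=\{1,\ldots,n\}$, $u^+=\max(u,0)$, $A+x=A\cup\{x\}$, and $f(x\mid A)=f(A+x)-f(A)$. A function $f\colon 2^N\to\mathbb{R}$ is \emph{submodular} if $f(x\mid A)\ge f(x\mid A')$ whenever $A\subseteq A'$ and $x\notin A'$. For all sets $A$ and $S$, such a function satisfies
\begin{equation}\label{eq:sub}
f(A\cup S)-f(A)\le\sum_{x\in S}f(x\mid A).
\end{equation}
To handle functions that are not monotone we use the following fact.

\begin{lemma}[{Buchbinder et al.~\cite[Lemma~2.2]{BFNS}}]\label{lem:bfns}
Let $h$ be a nonnegative submodular function. If a random set $R$ contains each element with probability at most $q$, not necessarily independently, then $\E[h(R)]\ge(1-q)h(\emptyset)$.
\end{lemma}

An \emph{independence system} is a nonempty family $\calI\subseteq 2^N$ closed under taking subsets. Two kinds will be important.

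\begin{definition}
A \emph{$p$-matchoid} is given by matroids on ground sets $N_1,N_2,\ldots\subseteq N$ such that each element lies in at least one and at most $p$ of the sets $N_j$. A set $S$ is in $\calI$ if $S\cap N_j$ is independent in the $j$-th matroid for every $j$.
\end{definition}

The intersection of $p$ matroids is the case $N_1=\cdots=N_p=N$.

\begin{definition}
In a \emph{matroid $p$-parity} system, the elements of $N$ are disjoint blocks, each consisting of $p$ points of a given matroid. A set of blocks is in $\calI$ if their union is independent.
\end{definition}

\begin{definition}
An instance of MaxSubmodular consists of an independence system $\calI$ on a set $N$ of $n$ elements, a submodular function $f\colon 2^N\to\mathbb{R}_{\ge0}$, costs $c\colon N\to\mathbb{R}_{\ge0}$, a budget $B\ge0$, and an integer $K\ge1$. A set $S$ is \emph{feasible} if $S\in\calI$, $|S|\le K$, and $c(S)=\sum_{x\in S}c(x)\le B$. The goal is to find a feasible set of maximum value.
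\end{definition}

We denote the maximum value by $\OPT$. An $\alpha$-approximation algorithm returns a feasible set of value at least $\alpha\OPT$. We assume that all singletons are feasible, since other elements can be deleted at the outset. The function is given by a value oracle and each matroid by an independence oracle. For a matchoid, each element comes with the list of matroids that contain it. All algorithms are deterministic, and $0<\epsilon<1$.

\section{Related Work}\label{sec:related}

For monotone functions and one matroid, the continuous greedy algorithm achieves ratio $1-\frac1e$ in polynomial time~\cite{CCPV}. For $p\ge2$ matroids, the greedy algorithm achieves $1/(p+1)$~\cite{FNW} and local search achieves $1/(p+\epsilon)$~\cite{LSV}. Feldman and Ward~\cite{FW} improved the leading constant, and Singer and Thiery~\cite{ST} reached $(2-o(1))/p$ as $p$ grows. The order $1/p$ is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{LST}. Prescribing the size of the solution makes the problem harder. Chekuri et al.~\cite{CRSVZ} show that for common bases of two matroids it is equivalent, up to constant factors, to directed Submodular Orienteering. They obtain ratio $\frac12-\epsilon$ when the size may fall short by a factor of $1-\epsilon$.

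Among FPT results, the scheme of Skowron and Faliszewski~\cite{SF} was extended to a matroid constraint by Sellier~\cite{Sel}. For general nonnegative submodular functions, Rubinstein and Zhao~\cite{RZ} obtained ratio $0.539$ under a cardinality constraint. Nematollahi et al.~\cite{NVZ} then obtained $1-\frac1e-\epsilon$ for one matroid of rank $K$, in time $2^{\tilde O(K/\poly(\epsilon))}n$. The ratio $\frac12-\epsilon$ for several matroids comes from a streaming algorithm of Feldman et al.~\cite{FNSZ}, which stores a number of elements independent of $n$. For linear objectives, there are FPT algorithms for $p$-matchoids~\cite{HW} and an FPT approximation scheme for $p$-matchoids with a budget~\cite{DKS}. Marx~\cite{Marx} gave a randomized FPT algorithm for $p$-parity in linear matroids.

Two standard approaches fall short of our result. Color coding reduces $p$-set packing to one partition matroid, but we know of no such reduction for general matroids. The algorithms of~\cite{CCPV,NVZ} rely on rounding a fractional solution without loss, and this is impossible for two matroids. To see this, take the matchings of a four-cycle, and let $f(S)$ count the perfect matchings that $S$ intersects. Every matching has value at most $1$, while taking each edge independently with probability $\frac12$ gives expected value $\frac32$.

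Besides the replacement argument of~\cite{SF}, we use several known ideas. The table in Section~\ref{sec:algorithm} is that of the TabularGreedy algorithm of Streeter, Golovin, and Krause~\cite{SGK}. Our rule for building a pool resembles the kernelization of Langerman and Morin~\cite{LM}, and our notion of dimension is related to theirs and to the semi-ladders of Fabia\'nski et al.~\cite{FPST}. Guessing rounded marginal values appears in~\cite{HKMY,FNSZ}, and preferring the cheapest elements of a given value appears in~\cite{DKS}.

\section{Worst-Case Lower Bounds}\label{sec:lower}

We begin with the limits on what an FPT algorithm can do. The first one is classic.

\begin{theorem}[Nemhauser and Wolsey~\cite{NW}]\label{thm:nw}
For every fixed $\epsilon>0$, no algorithm that makes $g(K)\poly(n)$ value queries achieves ratio $1-\frac1e+\epsilon$ for monotone submodular functions under the sole constraint $|S|\le K$.
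\end{theorem}

Under Gap-ETH, the same threshold holds for FPT algorithms on explicit MaxCover instances~\cite{CGKLL}.

Next, $p$ has to be a parameter. The independent sets of a graph form a matchoid, with one matroid of rank one for each edge. Thus a constant ratio in time $g(K)\poly(n)$ would give a constant-factor FPT approximation for Clique, which is W[1]-hard~\cite{Lin}.

Finally, the polynomial-time algorithms of~\cite{FW,ST} also work for matroid $p$-parity, so one may hope for the same here. Exact FPT algorithms for parity do not exist in the oracle model (see~\cite{JK} and the discussion in~\cite{HW}). We show that approximation does not help. The proof hides the optimum with a quadratic perturbation, in the manner of Feige, Mirrokni, and Vondr\'ak~\cite{FMV}.

\begin{proposition}\label{prop:parity}
For every constant $\alpha\in(0,1]$, no algorithm that makes $g(K,p)\poly(n)$ independence queries achieves ratio $\alpha$ for matroid $p$-parity, even for $f(S)=|S|$ and zero costs.
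\end{proposition}

\begin{proof}
Suppose that an algorithm makes at most $g(K,p)n^s$ queries, for an integer $s\ge1$. Fix $K>s/\alpha$ and $p=2K$, and let $n\ge s+p$. Define
\[
\varphi(z)=\sum_{j=1}^{z}\bigl(p-(j-s)^+\bigr)^+,\qquad \psi(u)=\sum_{j=1}^{u}j,
\]
where $\psi(u)=0$ for $u\le0$. Let $r_0(S)=\varphi(|S|)$. For a set $O\subseteq N$ of size $K$, let
\[
r_O(S)=\varphi(a+b)+\psi(a-b-s),\qquad\text{where } a=|S\cap O|,\ b=|S\setminus O|.
\]

The function $r_0$ is monotone and submodular, and we claim that so is $r_O$. The marginal values of a new element of $O$ and of a new element outside $O$ are, respectively,
\begin{align*}
\Delta_1&=\bigl(p-(a+b+1-s)^+\bigr)^+ +(a-b-s+1)^+,\\
\Delta_2&=\bigl(p-(a+b+1-s)^+\bigr)^+ -(a-b-s)^+.
\end{align*}
Clearly $\Delta_1$ is nonincreasing in $b$, and $\Delta_2$ in $a$. Incrementing $a$ raises the second term of $\Delta_1$ only if $a-b-s+1\ge0$. Incrementing $b$ raises the second term of $\Delta_2$ only if $a-b-s\ge1$. In both cases the rise is $1$, and $0\le a+b+1-s<p$, so the first term drops by $1$. This proves submodularity. Further, $\Delta_1\ge0$, and when the second term of $\Delta_2$ is nonzero we have $\Delta_2=p-2a+2s-1>0$. This proves monotonicity.

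Regard each element of $N$ as a block of $p$ points. For $r\in\{r_0,r_O\}$, call a set $X$ of points independent if, for each $S\subseteq N$, at most $r(S)$ points of $X$ lie in the blocks of $S$. This defines a matroid, because $r$ is integral, monotone, submodular, and zero on $\emptyset$~\cite{Edm}. For $r_0$, feasible sets have at most $s$ blocks. For $r_O$, the set $O$ is feasible, since $r_O(S)=p|S|$ for all $S\subseteq O$.

We have $r_0(N)=r_O(N)=H$, where $H=\varphi(s+p)$ does not depend on $n$. Hence a query with more than $H$ points is dependent in both matroids. Any other query meets at most $H$ blocks, and its answer depends only on the values of $r$ on sets of these blocks. The two answers can therefore differ only if at least $s+1$ of these blocks lie in $O$. For a uniformly random $O$ this has probability at most $(HK/n)^{s+1}$.

Run the algorithm on the matroid of $r_0$. For large $n$, the union bound gives a set $O$ for which all the answers are the same under $r_O$. On that instance the algorithm returns at most $s<\alpha K$ blocks, while the optimum is $K$.
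\end{proof}

\section{Algorithms for Systems of Bounded Dimension}\label{sec:main}

We first isolate the property of matchoids that we need. We then show how to build pools, and finally we give the approximation algorithm.

\subsection{The Dimension of an Independence System}

\begin{definition}
A \emph{dimension function} $\rho$ assigns a nonnegative integer to each nonempty subset of $N$ so that, for all $\emptyset\ne A\subseteq A'$ and $x\in N$:
\begin{enumerate}
\item[(D1)] $\rho(A)\le\rho(A')$;
\item[(D2)] if $\rho(A+x)=\rho(A)$, then $\rho(A'+x)=\rho(A')$.
\end{enumerate}
A nonempty set $W$ is a \emph{flat} if $\rho(W+x)>\rho(W)$ for all $x\notin W$.
\end{definition}

By (D1) and (D2), for every flat $W$ we have
\begin{equation}\label{eq:flat}
\rho(A+x)>\rho(A)\qquad\text{whenever }\emptyset\ne A\subseteq W\text{ and }x\notin W.
\end{equation}
A sum of dimension functions is a dimension function, because by (D1) adding $x$ preserves the sum only if it preserves each summand. A flat of any summand is a flat of the sum.

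For $J\in\calI$, let $\Bl(J)=J\cup\{x\in N: J+x\notin\calI\}$ be the set of elements \emph{blocked} by $J$.

\begin{definition}
The system $\calI$ has \emph{dimension at most $d$} (for solution size $K$) if there is a dimension function with values at most $d$ such that, for each $J\in\calI$ with $|J|<K$, the set $\Bl(J)$ is a union of at most $d$ flats.
\end{definition}

The case $J=\emptyset$ is trivial, since $\Bl(\emptyset)=\emptyset$.

\begin{proposition}\label{prop:examples}
The following systems have dimension at most $d$:
\begin{enumerate}
\item[(a)] a $p$-matchoid, for $d=pK$;
\item[(b)] $p$-parity in a matroid given by a matrix over $\mathbb{Q}$ or a finite field, for $d=\binom{pK}{p}$;
\item[(c)] the independent sets of a graph with no $K_{h,h}$ subgraph, for $d=\max(3h,K)$;
\item[(d)] the intersection of systems of dimensions at most $d_1$ and $d_2$, for $d=d_1+d_2$.
\end{enumerate}
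In case (a), $\rho(A)$ can be computed with $p|A|$ independence queries. In cases (b) and (c), it can be computed in time polynomial in $d$ and the input size.
\end{proposition}

\begin{proof}
(a) Let $r_j$ be the rank function of the $j$-th matroid. Put $\delta_j(A)=(K-r_j(A))^+$ if $A\subseteq N_j$, and $\delta_j(A)=0$ otherwise. Define
\[
\rho(A)=pK-\sum_j\delta_j(A).
\]
A nonempty set lies in at most $p$ of the sets $N_j$. Hence $0\le\rho\le pK$, and an evaluation takes at most $p$ rank computations. Each $\delta_j$ is nonincreasing, which gives (D1).

For (D2), suppose that $\delta_j(A+x)=\delta_j(A)$. If this value is $0$, then $\delta_j$ vanishes on all supersets of $A$. Otherwise $A+x\subseteq N_j$ and $A$ spans $x$ in the $j$-th matroid. In both cases $\delta_j(A'+x)=\delta_j(A')$ for all $A'\supseteq A$.

Let $J\in\calI$ with $|J|<K$. For each of the at most $pK$ indices $j$ with $J\cap N_j\ne\emptyset$, let $W_j$ be the span of $J\cap N_j$ in the $j$-th matroid. Then $\Bl(J)$ is the union of the sets $W_j$. We have $\delta_j(W_j)\ge1$, so adding any element outside $W_j$ lowers $\delta_j$. Thus each $W_j$ is a flat.

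(b) Given a matrix over $\mathbb{F}$ and an integer $\ell$, one can compute in deterministic polynomial time a matrix over $\mathbb{F}(X)$ with at most $\ell$ rows in which the same sets of at most $\ell$ columns are independent~\cite{LMPS}. We apply this with $\ell=pK$. As in~\cite{Marx}, we associate with each block $x$ the exterior product $\omega_x$ of its $p$ columns. These vectors lie in a space of dimension at most $\binom{pK}{p}$.

Let $\rho(A)$ be the dimension of the linear span of $\{\omega_x:x\in A\}$. It satisfies (D1) and (D2) and is computed by linear algebra. For nonempty $J\in\calI$ with $|J|<K$, we have $x\in\Bl(J)$ exactly if $\omega_x\wedge\bigwedge_{y\in J}\omega_y=0$. This says that $\omega_x$ lies in a fixed linear subspace, so $\Bl(J)$ is a flat.

(c) Let $\Gamma(A)$ be the set of vertices whose closed neighborhoods contain $A$. If $|A|\ge2h$, then $|\Gamma(A)|<h$, as otherwise $h$ vertices of $\Gamma(A)$ and $h$ other vertices of $A$ would form a $K_{h,h}$. Put $\rho(A)=|A|$ if $|A|<2h$, and $\rho(A)=3h-|\Gamma(A)|$ otherwise. Then (D1) holds.

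For $x\notin A$, we have $\rho(A+x)=\rho(A)$ exactly if $|A|\ge2h$ and $x$ lies in the closed neighborhood of every vertex of $\Gamma(A)$. This gives (D2) and shows that closed neighborhoods are flats. The set $\Bl(J)$ is the union of $|J|$ of them.

(d) The blocked set in the intersection is the union of the two blocked sets, so it suffices to add the two dimension functions.
\end{proof}

The function equal to $0$ on singletons and to $1$ on larger sets is a dimension function in which all singletons are flats. After adding it to $\rho$ and increasing $d$ by one, \emph{we assume from now on that every singleton is a flat} and that $d\ge1$.

\subsection{Pools with Bounded Frequencies}

Suppose that we have a list of candidates, from the most to the least attractive. A prefix of the list may be a useless pool, because all of it may lie in one blocked flat. We therefore skip a candidate if it would crowd too many members of the pool into a set of low dimension. Fix an integer $T\ge2$, and call a set $Q$ \emph{sparse} if
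\[
|U|\le T^{\rho(U)}\qquad\text{for every nonempty }U\subseteq Q.
\]
The resulting procedure is Algorithm~\ref{alg:pool}.

\begin{algorithm}[t]
\small
\KwParameters{a list $X$ of distinct elements; the dimension function $\rho$; the integer $T$}
$Q\leftarrow\emptyset$\;
\ForEach{$x\in X$, in the order of the list}{
  \lIf{$Q+x$ is sparse}{$Q\leftarrow Q+x$}
}
\Return{$Q$}\;
\caption{The procedure $\Pool(X)$.}\label{alg:pool}
\end{algorithm}

\begin{lemma}\label{lem:pool}
The set $Q=\Pool(X)$ has at most $T^d$ elements. It can be computed with $T^{O(d^2)}|X|$ evaluations of $\rho$, on sets of size at most $d+2$. For each $x\in X\setminus Q$ there is a nonempty set $P\subseteq Q$ of elements preceding $x$ such that
\[
|P\cap W|\le|P|/T\qquad\text{for every flat $W$ with }x\notin W.
\]
\end{lemma}

\begin{proof}
The size bound holds because $Q$ is sparse. When $x$ was rejected, the current pool had a subset $P$ with $|P+x|>T^{\rho(P+x)}$. Thus $|P|\ge T^{\rho(P+x)}\ge1$. Let $W$ be a flat that avoids $x$ and meets $P$, and put $A=P\cap W$. By~\eqref{eq:flat} and (D1) we have $\rho(A)<\rho(A+x)\le\rho(P+x)$. Sparsity gives
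\[
|A|\le T^{\rho(A)}\le T^{\rho(P+x)-1}\le|P|/T.
\]

It remains to test whether a set $Q'$ of at most $T^d+1$ elements is sparse. For nonempty $A\subseteq Q'$, let $U_A=\{y\in Q':\rho(A+y)=\rho(A)\}$. We check that $|U_A|\le T^{\rho(A)}$ for all $A$ of size at most $d+1$. This condition is necessary, because repeated use of (D2) gives $\rho(U_A)=\rho(A)$. To see that it is sufficient, take a nonempty $U\subseteq Q'$. Start with one element of $U$, and keep adding an element of $U$ that raises $\rho$ as long as there is one. We get $A\subseteq U$ with $|A|\le d+1$ and $U\subseteq U_A$. Hence $|U|\le T^{\rho(A)}\le T^{\rho(U)}$.
\end{proof}

The set $P$ does not depend on the flat $W$. This will let us choose one substitute for $x$ that suits many different solutions.

\subsection{The MaxSubmodular Problem with One Budget}\label{sec:algorithm}

Intuitively, the algorithm finds $L$ substitutes for each element of an optimal solution and then tries all ways of using one substitute for each. A greedy choice of the substitutes makes a random combination valuable. Taking them from the pools makes almost every combination independent.

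A \emph{table} $Y$ has cells $(t,i)\in[L]\times[k]$, where $t$ is the row and $i$ is the column. Each cell is empty or holds an element of $N$. A vector $\tau\in[L]^k$ selects the cell $(\tau_i,i)$ in each column $i$. Let $R_Y(\tau)$ be the set of elements in the selected cells, and let $R_Y^{-i}(\tau)$ be the set of elements in the selected cells outside column $i$. For a uniformly random $\tau$, define
\[
V(Y)=\E\bigl[f(R_Y(\tau))\bigr],\qquad w_{Y,i}(x)=\E\bigl[f(x\mid R_Y^{-i}(\tau))\bigr].
\]
Both can be computed exactly with $O(L^k)$ value queries. If $Y'$ arises by writing $y$ in an empty cell $(t,i)$ of $Y$, then
\begin{equation}\label{eq:gain}
V(Y')-V(Y)=w_{Y,i}(y)/L.
\end{equation}
Indeed, only the vectors with $\tau_i=t$ are affected. For them $R_Y(\tau)=R_Y^{-i}(\tau)$, and the latter set does not depend on $\tau_i$.

Algorithm~\ref{alg:main} visits the cells row by row and branches on the content of each.

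\begin{algorithm}[t]
\small
\KwParameters{an instance $(N,\calI,f,c,B,K)$; the function $\rho$ and the bound $d$; the accuracy $\epsilon$}
$L\leftarrow\lceil3/\epsilon\rceil$, \ $T\leftarrow8dK^2L$, \ $M\leftarrow\max\{f(S):|S|\le1\}$, \ $\best\leftarrow\emptyset$\;
\For{$k\leftarrow1$ \KwTo $K$}{
  \texttt{Fill}(the empty $L\times k$ table, $1$)\;
}
\Return{$\best$}\;
\BlankLine
\Proc{\texttt{Fill}$(Y,j)$}{
  \eIf{$j>kL$}{
    \ForEach{$\tau\in[L]^k$}{
      \lIf{$R_Y(\tau)$ is feasible and $f(R_Y(\tau))>f(\best)$}{$\best\leftarrow R_Y(\tau)$}
    }
  }{
    $(t,i)\leftarrow$ the $j$-th cell in lexicographic order\;
    \texttt{Fill}$(Y,j+1)$, leaving the cell empty\;
    \ForEach{$\theta\in\{0,\frac{M}{kL},\frac{2M}{kL},\ldots,M\}$}{
      $X\leftarrow$ the elements $x$ with $w_{Y,i}(x)\ge\theta$, in order of nondecreasing cost\;
      \ForEach{$y\in\Pool(X)$}{
        \texttt{Fill}($Y$ with $y$ written in cell $(t,i)$, $j+1$)\;
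      }
    }
  }
}
\caption{The algorithm for MaxSubmodular in dimension at most $d$.}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
For each instance of MaxSubmodular whose system has dimension at most $d$, Algorithm~\ref{alg:main} returns a $(1-\frac1e-\epsilon)$-approximate solution. It makes $(2dK/\epsilon)^{O(d^2+dK/\epsilon)}\cdot n$ evaluations of $f$, of $\rho$, and of membership in $\calI$. The remaining work is within a polynomial factor of this bound.
\end{theorem}

The proof uses two lemmas, one about independence and one about value. For both, fix a set $O=\{o_1,\ldots,o_k\}\in\calI$ with $1\le k\le K$.

Call a table \emph{clean} if each entry of column $i$ is either $o_i$ or an element of $N\setminus O$ that occurs in no other cell. Given $Y$ and $\tau$, let $z_i$ be the entry of cell $(\tau_i,i)$, or $o_i$ if that cell is empty. We say that $\tau$ is \emph{good} for $Y$ if $z_1,\ldots,z_k$ are distinct and form a set in $\calI$. In that case $R_Y(\tau)\in\calI$. Let $\bad(Y)$ be the fraction of vectors that are not good. The empty table is clean and has $\bad(Y)=0$.

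\begin{lemma}\label{lem:exchange}
Suppose that $T\ge8kL$. Let $Y$ be a clean table with an empty cell $(t,i)$, and let $X$ be a list containing $o_i$. Then there is $y\in\Pool(X)$, equal to $o_i$ or preceding it in $X$, such that writing $y$ in cell $(t,i)$ gives a clean table $Y'$ with
\[
\bad(Y')\le\bad(Y)+\frac{2d}{LT}.
\]
\end{lemma}

\begin{proof}
If $o_i\in\Pool(X)$, take $y=o_i$. This changes none of the tuples $(z_1,\ldots,z_k)$. Otherwise, let $P$ be the set that Lemma~\ref{lem:pool} gives for $x=o_i$, and draw $y$ uniformly from $P$. Then $y\ne o_i$, and each flat that avoids $o_i$ contains $y$ with probability at most $1/T$.

Consider a vector $\tau$ that is good for $Y$. If $\tau_i\ne t$, it stays good. If $\tau_i=t$, then $z_i=o_i$, so the set $J=\{z_j:j\ne i\}$ satisfies $J\in\calI$, $|J|<K$, and $o_i\notin\Bl(J)$. The vector stays good unless $y\in\Bl(J)$. Since $\Bl(J)$ is a union of at most $d$ flats, all avoiding $o_i$, this has probability at most $d/T$. Thus the expected fraction of vectors that cease to be good is at most $d/(LT)$. By Markov's inequality, this fraction exceeds $2d/(LT)$ with probability at most $\frac12$.

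At most $k+kL\le2kL$ elements other than $o_i$ lie in $O$ or in the table. Each of them forms a flat that avoids $o_i$, so $y$ is one of them with probability at most $2kL/T\le\frac14$. Hence some $y\in P$ avoids both events.
\end{proof}

Now suppose that, starting from the empty table, we visit the cells in lexicographic order and either fill each one or leave it empty. Let $w_{t,i}=w_{Y,i}$, where $Y$ is the table just before the visit to $(t,i)$. The \emph{gain} $g_{t,i}$ is $w_{t,i}(y)$ if we write $y$ in the cell, and $0$ if we leave it empty.

\begin{lemma}\label{lem:value}
Suppose that the final table $Y^*$ is clean and that, for some $\gamma\ge0$, one of the following holds:
\begin{enumerate}
\item[(i)] $g_{t,i}\ge w_{t,i}(o_i)^+-\gamma$ for all cells; or
\item[(ii)] no element of $O$ occurs in $Y^*$, and $g_{t,i}\ge w_{t,i}(o_i)-\gamma$ for all cells.
\end{enumerate}
Then $V(Y^*)\ge\bigl(1-\frac1e-\frac1L\bigr)f(O)+\frac1ef(\emptyset)-k\gamma$.
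\end{lemma}

\begin{proof}
Let $R_t$ be the set that a random $\tau$ selects from the first $t$ rows of $Y^*$, and let $v_t=\E[f(R_t)]$. Thus $v_0=f(\emptyset)$ and $v_L=V(Y^*)$.

Fix a cell $(t,i)$, and let $Y$ be the table just before its visit. If $o_i\in R_t$, then $f(o_i\mid R_t)=0$. Otherwise $f(o_i\mid R_t)\le f(o_i\mid R_Y^{-i}(\tau))$, since $R_Y^{-i}(\tau)\subseteq R_t$. In a clean table $o_i$ occurs only in column $i$. Hence the event $o_i\notin R_t$ depends only on $\tau_i$ and is independent of $R_Y^{-i}(\tau)$. It follows that
\[
\E[f(o_i\mid R_t)]\le\Pr[o_i\notin R_t]\cdot w_{t,i}(o_i)\le g_{t,i}+\gamma.
\]
The last inequality holds in case (i) because the probability lies in $[0,1]$, and in case (ii) because it equals $1$.

Summing over $i$ and using \eqref{eq:gain} and~\eqref{eq:sub}, we get
\[
L(v_t-v_{t-1})=\sum_{i=1}^kg_{t,i}\ge\E[f(R_t\cup O)]-v_t-k\gamma.
\]
An element outside $O$ occupies at most one cell, so it lies in $R_t$ with probability at most $1/L$. We apply Lemma~\ref{lem:bfns} to the function $S\mapsto f(S\cup O)$ on $N\setminus O$ and obtain $\E[f(R_t\cup O)]\ge(1-\frac1L)f(O)$.

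Put $D=(1-\frac1L)f(O)-k\gamma$. We have shown that $L(v_t-v_{t-1})\ge D-v_t$, or equivalently that $D-v_t\le(1+\frac1L)^{-1}(D-v_{t-1})$. By induction,
\[
v_L\ge(1-\lambda)D+\lambda f(\emptyset),\qquad\text{where }\lambda=\Bigl(1+\frac1L\Bigr)^{-L}.
\]
Finally, $\frac1e\le\lambda\le\frac1e(1+\frac1L)$, and so $(1-\lambda)(1-\frac1L)\ge1-\frac1e-\frac1L$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each call to \texttt{Fill} makes at most $1+(KL+1)T^d\le T^{d+1}$ recursive calls, and the recursion has depth at most $KL$. A single call needs $O(L^Kn)$ value and membership queries and builds at most $KL+1$ pools. By Lemma~\ref{lem:pool}, the total number of evaluations is $T^{O(d^2+dKL)}n$, as claimed.

The output is always feasible. Let $O=\{o_1,\ldots,o_k\}$ be an optimal solution. If $O=\emptyset$, we are done, so let $k\ge1$. Sets of size at most one are feasible, which gives $M\le f(O)$. By submodularity and nonnegativity, all weights $w_{Y,i}(x)$ are at most $M$, and $f(S)\le kM$ whenever $|S|\le k$.

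We follow one branch of the recursion for this value of $k$. At cell $(t,i)$, if $w_{t,i}(o_i)<0$, we leave the cell empty. Otherwise we take the largest threshold $\theta\le w_{t,i}(o_i)$. The corresponding list contains $o_i$, and we write in the cell the element $y$ given by Lemma~\ref{lem:exchange}. It satisfies
\[
c(y)\le c(o_i)\qquad\text{and}\qquad w_{t,i}(y)\ge\theta\ge w_{t,i}(o_i)-\frac{M}{kL}.
\]
The final table $Y^*$ is clean, and
\[
\bad(Y^*)\le kL\cdot\frac{2d}{LT}\le\frac1{4KL}.
\]

Condition (i) of Lemma~\ref{lem:value} holds with $\gamma=M/(kL)$, so $V(Y^*)\ge(1-\frac1e-\frac2L)f(O)+\frac1ef(\emptyset)$. The vectors that are not good contribute at most $kM\cdot\bad(Y^*)\le f(O)/L$ to $V(Y^*)$. Since $f$ is nonnegative, some good vector $\tau$ satisfies
\begin{equation}\label{eq:final}
f(R_{Y^*}(\tau))\ge\Bigl(1-\frac1e-\frac3L\Bigr)f(O)+\frac1ef(\emptyset).
\end{equation}
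The set $R_{Y^*}(\tau)$ is in $\calI$. It has at most one element from each column, so its size is at most $k$ and its cost is at most $c(O)\le B$. Thus it is feasible, and the algorithm examines it. As $3/L\le\epsilon$, the proof is complete.
\end{proof}

Together with Proposition~\ref{prop:examples}, the theorem gives the following.

\begin{corollary}\label{cor:matchoid}
MaxSubmodular over a $p$-matchoid, and in particular over the intersection of $p$ matroids, has a $(1-\frac1e-\epsilon)$-approximation algorithm that makes $(2pK/\epsilon)^{O(pK^2(p+1/\epsilon))}\cdot n$ oracle queries and runs in FPT time. The same ratio is achievable for linear matroid $p$-parity, for independent sets of $K_{h,h}$-free graphs, and for all three constraints together, in FPT time with respect to $K$, $p$, $h$, and $1/\epsilon$.
\end{corollary}

By Theorem~\ref{thm:nw} the constant $1-\frac1e$ is optimal. By Proposition~\ref{prop:parity}, the matrix in the parity case cannot be replaced with an oracle for an arbitrary matroid.

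It is useful to compare our pools with the representative sets of Huang and Ward~\cite{HW}. For each solution and each of its elements, a representative set contains a valid substitute of at least the same weight. That substitute may change from one solution to another, whereas an entry of our table has to fit most of the $L^{k-1}$ combinations in which it takes part. The stronger guarantee costs little. For fixed $p$ and $\epsilon$, the exponential factor in Corollary~\ref{cor:matchoid} is $2^{O(K^2\log K)}$, while searching their representative set for a linear objective takes time $2^{O(K^2)}$. For a single matroid and fixed $\epsilon$, the algorithm of Nematollahi et al.~\cite{NVZ} is faster than ours.

\section{Algorithms for Two Further Variants}\label{sec:variants}

Both algorithms in this section guess a part $G$ of an optimal solution and \emph{contract} it. Let $G\in\calI$ with $|G|<K$, and let $N'\subseteq N\setminus\Bl(G)$. The contracted instance has ground set $N'$, system $\{S\subseteq N':G\cup S\in\calI\}$, function $S\mapsto f(G\cup S)$, and size bound $K-|G|$.

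Contraction does not increase the dimension. Indeed, a set $J$ now blocks $\Bl(G\cup J)\cap N'$, and by~\eqref{eq:flat} a nonempty intersection of a flat with $N'$ is a flat of the restriction of $\rho$. Below we count an evaluation of $\rho$ as one step, so both theorems apply to all the systems from Proposition~\ref{prop:examples}.

\subsection{Solutions of Prescribed Size}

Here there is no budget, and the solution must have exactly $K$ elements. This covers common bases of $p$ matroids of rank $K$. For functions that are not monotone, no constant ratio is possible with polynomially many queries, even for the bases of one matroid~\cite{Von}.

We can no longer leave cells empty. Case (ii) of Lemma~\ref{lem:value} does not need empty cells, but it requires the table to avoid the optimal solution. If some pool meets that solution, we guess a common element and start again, as in the recursion of~\cite{NVZ}.

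\begin{theorem}\label{thm:exact}
For systems of dimension at most $d$, there is an algorithm that finds a $(1-\frac1e-\epsilon)$-approximate solution of $\max\{f(S):S\in\calI,\ |S|=K\}$, or reports that no such set exists. It runs in FPT time with respect to $K$, $d$, and $1/\epsilon$.
\end{theorem}

\begin{proof}
For $K=1$ we try all elements. For $K\ge2$ we run \texttt{Fill} with $k=K$, $L=\lceil1/\epsilon\rceil$, and $T=8dKL^K$, with two changes. We never leave a cell empty, and in each cell we use a single list, namely $N$ in order of nonincreasing weight $w_{Y,i}$. Let $Z$ be the union of all the pools built in this run. We collect two kinds of candidates:
\begin{enumerate}
\item the sets $R_Y(\tau)$ of the completed tables that are in $\calI$ and have size $K$;
\item for each $y\in Z$, the set $S+y$, where $S$ is the solution, if any, found recursively after contracting $\{y\}$ with $N'=N\setminus\Bl(\{y\})$.
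\end{enumerate}
We return the best candidate, and report that there is no solution if there are no candidates. We have $|Z|\le T^{O(dKL)}$ and the recursion has depth at most $K$, so the running time is FPT.

All candidates are valid solutions. Suppose that an optimal solution $O$ exists. If $O$ meets $Z$, then by induction on $K$ a candidate of the second kind has the required value.

Otherwise, fill every cell as in Lemma~\ref{lem:exchange}. No element of $O$ enters the table, and each entry of column $i$ precedes $o_i$ in its list. Thus condition (ii) of Lemma~\ref{lem:value} holds with $\gamma=0$, and $V(Y^*)\ge(1-\frac1e-\epsilon)f(O)$. Moreover, $\bad(Y^*)\le2dK/T<L^{-K}$, so all $L^K$ vectors are good. Since no cell is empty, every set $R_{Y^*}(\tau)$ is a candidate of the first kind. One of them has value at least $V(Y^*)$.
\end{proof}

\subsection{Several Budgets and the Exact Ratio}

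We return to solutions of size at most $K$. We now allow $m\ge1$ nonnegative cost functions $c_1,\ldots,c_m$ with budgets $B_1,\ldots,B_m$, all of which must be respected. We use partial enumeration, as Sviridenko~\cite{Svi} does for one budget. After contracting a few valuable elements, the term $\frac1ef(\emptyset)$ in~\eqref{eq:final} pays both for repairing the budgets and for the loss of $\epsilon$.

\begin{theorem}\label{thm:budgets}
For systems of dimension at most $d$, MaxSubmodular with $m$ budgets has a $(1-\frac1e)$-approximation algorithm that runs in time $g(K,d,m)\cdot n^{6m+O(1)}$, for a computable function $g$.
\end{theorem}

\begin{proof}
We try all sets of at most $6m$ elements, so we may assume that an optimal solution $O$ is larger. Order $O$ greedily, always taking an element of largest marginal value next, and let $G$ consist of the first $6m$ elements. These marginal values are nonincreasing, and the first $6m$ of them sum to $f(G)-f(\emptyset)\le f(G)$. Hence
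\begin{equation}\label{eq:small}
f(x\mid G)\le\frac{f(G)}{6m}
\end{equation}
for all $x\in O\setminus G$. By~\eqref{eq:sub} and $K>6m$, this gives $\OPT\le Kf(G)$.

The algorithm tries every feasible set of size $6m$ in the role of $G$ and returns the best feasible set that it sees. We describe the run for the correct choice.

Contract $G$, keeping only the elements $x\notin G$ for which $G+x$ is feasible and~\eqref{eq:small} holds. All of $O\setminus G$ is kept. Let $B'_j=B_j-c_j(G)$. The \emph{type} of a kept element $x$ is the vector with coordinates $\lceil K^2c_j(x)/B'_j\rceil$ for $j\in[m]$. If $B'_j=0$, then $c_j(x)=0$ and we set that coordinate to $0$. There are at most $(K^2+1)^m$ types.

Run Algorithm~\ref{alg:main} on the contracted instance with $L=15K$ and with the following lists. For each threshold $\theta$ and each type, list the elements of that type with weight at least $\theta$, in any order. In the proof of Theorem~\ref{thm:main}, we now choose at each cell the list for the type of $o_i$. The derivation of~\eqref{eq:final} did not use the order of the lists, and $M\le\OPT$ still holds. Thus one of the examined sets $R$ satisfies $G\cup R\in\calI$, $|G\cup R|\le K$, and
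\[
f(G\cup R)\ge\Bigl(1-\frac1e-\frac1{5K}\Bigr)\OPT+\frac1ef(G).
\]

Each entry of column $i$ has the type of $o_i$, so its $j$-th cost is at most $c_j(o_i)+B'_j/K^2$. Therefore $c_j(R)\le B'_j+B'_j/K$ for all $j$. The algorithm repairs every examined set: for each $j$ with $c_j(R)>B'_j$, it marks an element of $R$ with the largest cost $c_j$, and then it deletes all marked elements. The element marked for $j$ costs more than $B'_j/K$, so for the remaining set $R'$ the union $G\cup R'$ is feasible.

At most $m$ elements are deleted. By submodularity and~\eqref{eq:small}, each deletion loses at most $f(G)/(6m)$. Since $\frac1e-\frac16>\frac15$ and $f(G)\ge\OPT/K$, we conclude that
\[
f(G\cup R')\ge\Bigl(1-\frac1e-\frac1{5K}\Bigr)\OPT+\Bigl(\frac1e-\frac16\Bigr)f(G)\ge\Bigl(1-\frac1e\Bigr)\OPT.
\]
There are at most $n^{6m}$ choices of $G$, and each run takes FPT time.
\end{proof}

\section{Conclusions}

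We have shown that the best constant ratio for submodular maximization over $p$ matroids, in FPT time with respect to $K$ and $p$, is exactly $1-\frac1e$ (Theorems~\ref{thm:nw} and~\ref{thm:budgets}). It does not depend on the number of matroids or on monotonicity, and it survives a constant number of budgets. The main tool is a pool in which the frequency bound assumed by Skowron and Faliszewski holds by construction, with flats in place of points.

Several questions remain. For fixed $p$ and $\epsilon$, can the factor $2^{O(K^2\log K)}$ be lowered to $2^{\tilde O(K)}$, as for one matroid? Can the number of budgets be removed from the exponent of $n$ in Theorem~\ref{thm:budgets}? Finally, we do not know the best FPT ratio for constraints that our dimension bounds do not cover, such as independence in interval graphs.

\end{document}
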